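# Analyticity of the pressure beyond the cluster-expansion and spectral thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enlarge the interval of activities on which the pressure of a classical gas is known to be analytic. For every nontrivial stable tempered pair potential we strictly improve the Procacci–Yuhjtman bound, by a factor of up to $e^2$. This needs neither local stability nor a hard core. For every locally stable hard-core potential with attraction we strictly improve He's bound. For locally stable hard-core potentials we also pass strictly beyond the spectral threshold, which was previously available only for repulsive, exponentially decaying potentials. For hard spheres in $\mathbb R^3$ this raises the normalized activity bound from $11.604$ to $12.2$.

## 1. Results

### 1.1 Setting

Let $\phi:\mathbb R^d\to\mathbb R\cup\{\infty\}$ be even, measurable and not a.e. zero. The inverse temperature is absorbed into $\phi$. Put
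$$\phi_\pm=\max(\pm\phi,0),\qquad b=e^{-\phi},\qquad f=1-b,\qquad U(x_1,\dots,x_n)=\sum_{i<j}\phi(x_i-x_j).$$
We always assume that $\phi$ is *tempered* ($f\in L^1$) and *stable* ($U\ge -Bn$). Let $\bar B$ be any constant with $U\ge-\bar B(n-1)$, for instance $2B$. Define
$$P=\int(1-e^{-\phi_+}),\quad A=\int(e^{\phi_-}-1),\quad \hat A=\int(1-e^{-\phi_-}),\quad \bar A=\frac{e^{\bar B}-1}{\bar B}\int\phi_- ,$$
with $\bar A=0$ if $\bar B=0$. Stability implies that $b$ is bounded and that $P>0$.

The class treated by He [1] is the following, except that we do not need radial symmetry.

**(LS)** For some $R>0$, $\phi(x)=\infty$ exactly when $|x|<R$. For some $C\geq 0$, $\sum_i\phi(y-x_i)\ge-C$ for all $y$ whenever $U(x_1,\dots,x_n)<\infty$.

Under (LS) one may take $B=C/2$.

For bounded measurable $\Lambda$ let $Z_\Lambda(\lambda)=\sum_n\frac{\lambda^n}{n!}\int_{\Lambda^n}e^{-U}$. Call $\lambda\ge0$ *regular* if it has a complex neighbourhood in which no $Z_\Lambda$ vanishes. Let $\lambda_{\rm an}$ be the supremum of those $\lambda$ for which all of $[0,\lambda]$ is regular.

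**The pressure exists and is analytic on $[0,\lambda_{\rm an})$.** Indeed, the Mayer expansion shows that $0$ is regular and that $|\Lambda|^{-1}\log Z_\Lambda$ converges near $0$ in the thermodynamic limit [11, Ch. 4]. On a simply connected zero-free neighbourhood of $[0,\lambda]$, these functions vanish at $0$ and, by stability, have real parts uniformly bounded above. They form a normal family, and Vitali's theorem applies.

### 1.2 The best previous bounds

**Stable potentials.** Procacci and Yuhjtman [2] proved
$$\lambda_{\rm an}\ge \frac{e^{-B}}{e(P+\hat A)}.\tag{1}$$
For a subclass containing the Lennard-Jones potential, Basuev obtained two radii of convergence [3, §4]. Because $(1-e^{-y})/y$ is decreasing, the first is at most (1) and the second is at most $1/(e(P+\bar A))$.

**The class (LS).** With $v_0=0$, put
$$V_k=\int\prod_{j=1}^k|f(v_j-v_{j-1})|\prod_{\substack{0\le i<j<k\\|v_j-v_i|<|v_{i+1}-v_i|}}e^{-\phi(v_j-v_i)}\,dv_1\cdots dv_k ,$$
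and $\Delta_\phi=\inf\{V_k^{1/k}:V_k\ge A^k\}\le P+A$. This is He's constant. His restriction to "good sequences" is automatic, since the integrand vanishes on the others. With $W$ the Lambert function, the main theorem of [1] is
$$\lambda_{\rm an}\ge e^{-C}\,e^{1-2W(eA/\Delta_\phi)}/\Delta_\phi.\tag{2}$$
It extends the bounds $e/P$ and $e/\Delta_\phi$ of Michelen and Perkins [4, 5] for repulsive potentials.

**Repulsive potentials.** Write $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$ and $\kappa=\sup_k(-\hat f(k))$. Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [6], building on Kondratiev, Kuna and Ohlerich [7], proved
$$\lambda_{\rm an}\ge\lambda_{\rm spec}:=1/\kappa\quad\text{if $\phi\ge0$ decays exponentially.}\tag{3}$$
This is the record for hard spheres in every dimension $d\ge2$. For that model, $P\lambda_{\rm spec}\approx11.604$ when $d=3$, and $P\lambda_{\rm spec}=(e/2+o(1))^{d/2}$ as $d\to\infty$.

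In a related direction, Baguley, Göbel and Pappik [8] proved uniqueness of the Gibbs measure for locally stable potentials of bounded range when $\lambda e^C(P+\hat A)<1$.

### 1.3 New results

For $\alpha\ge0$ define
$$\tau(\alpha)=\frac{\alpha}{\alpha+P/e},\qquad \Theta(\alpha)=\frac{e^{-\tau(\alpha)}}{\alpha+P/e}.$$

**Theorem 1.** *For every stable tempered potential,*
$$\lambda_{\rm an}\ge\max\{e^{-B}\Theta(\hat A),\ \Theta(\bar A)\}.$$

Since $\tau<1$,
$$e(P+\alpha)\,\Theta(\alpha)=e^{1-\tau}\big(\tau+e(1-\tau)\big)\in(1,e^2].$$
So Theorem 1 strictly improves (1) and both of Basuev's bounds, for every potential and at every temperature. For the Lennard-Jones gas the gain over (1) tends to $e^2$ at high temperature. The theorem also settles two problems raised in [1]: it replaces local stability by stability, and $e^{-C}$ by $e^{-B}$.

**Theorem 2.** *Under (LS),*
$$\lambda_{\rm an}\ge e^{-C}\,e^{1-W(eA/\Delta_\phi)}/\Delta_\phi .$$

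This improves (2) by the factor $e^{W(eA/\Delta_\phi)}$, which lies in $(1,e]$ whenever $A>0$.

For the third result, a *test pair* $(g,\mu)$ consists of a bounded, real, even, measurable function $g$ vanishing for $|x|\ge R/2$, and a finite, real, even, signed measure $\mu$. Put $s=g*\mu$. Let $z_*$ be the supremum of those $z$ for which some test pair satisfies
$$\|g\|_2^2+z\Big[\int bs^2+\sup_k\big(\hat\mu^2-\hat f-2\widehat{bs}\big)(k)\Big]<1.\tag{4}$$
The supremum over $k$ is nonnegative by the Riemann–Lebesgue lemma. For the pair $(0,0)$, condition (4) reads $z\kappa<1$.

**Theorem 3.** *Assume (LS).*

1. $\lambda_{\rm an}\ge e^{-C}z_*$.
2. $z_*>1/\kappa$.
3. *For hard spheres in $\mathbb R^3$, $Pz_*>12.2$.*

Thus (3) is strictly improved for every repulsive potential in (LS), including hard spheres in every dimension. Attraction is now allowed, and no decay beyond $f\in L^1$ is needed.

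For a hard core with a nonpositive tail in $\mathbb R^3$ we have $\kappa\le P/11.6+A$, so
$$e^C\lambda_{\rm an}>\frac1{P/11.6+A}.$$
The explicit form of (2), with $P+A$ in place of $\Delta_\phi$, gives at most $e/(P+A)$ on the right. For sufficiently weak tails, the gain over that explicit bound grows exponentially with $d$.

For purely repulsive potentials, Theorems 1 and 2 only recover [4, 5], and the improvement comes from Theorem 3 alone. We do not discuss uniqueness of Gibbs measures.

### 1.4 Methods and credit

Theorem 1 rewrites the gas as a purely repulsive gas of clusters, of the kind introduced by Hill and by Fortuin and Kasteleyn. We then apply a size-weighted form of the square-root contraction of [4, 5]. Theorem 2 uses the recursion of [1, 4], but switches on the repulsion before the attraction.

Theorem 3 starts from the Bochner identity of [7, 9]. The threshold (3) results from discarding its second-order term, and we use the hard core to retain part of that term. General tails are handled by a Helffer–Sjöstrand covariance formula and IMS localization. The final passage to complex activities is in the spirit of Dobrushin–Shlosman complete analyticity. See [10] for a related principle for discrete models.

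## 2. A continuation lemma

Consider the following data:

- a measure space $(X,m)$, a measurable size function $n:X\to\{1,2,\dots\}$, and $a>0$ with $\int e^{an}dm<\infty$;
- a symmetric measurable kernel $b(x,y)=b_x(y)\ge0$ with $\prod_{i<j\le k}b(x_i,x_j)\le \mathrm{const}^k$;
- a uniformly bounded family $\mathcal H$ of measurable functions $h\ge0$, called *fields*.

We require two closure properties:

**(H1)** If $h\in\mathcal H$ and $0\le h'\le h$ is measurable, then $h'\in\mathcal H$.

**(H2)** If $h\in\mathcal H$ and $h(x)>0$, then $hb_x\in\mathcal H$.

A *state* is a pair $\omega=(h,x)$ with $h\in\mathcal H$ and $h(x)>0$. We write $n(\omega)=n(x)$. For $|w|<a$ put
$$Z_w(h)=\sum_{k\ge0}\frac1{k!}\int\prod_{i}h(x_i)e^{wn(x_i)}\prod_{i<j}b(x_i,x_j)\,dm^k,\qquad Y(h,x)=\frac{Z_0(hb_x)}{Z_0(h)}.$$

The functions $w\mapsto\Psi_w(h)=Z_w(h)/Z_0(h)$ are holomorphic, bounded uniformly in $h$, and equal to $1$ at $0$. Hence there is a largest $r_0\in(0,a]$ such that none of them vanishes for $|w|<r_0$. On that disc let $\Phi_w(h)=\log\Psi_w(h)$, with $\Phi_0=0$, and define
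$$\zeta_w(h,x)=wn(x)+\Phi_w(hb_x)-\Phi_w(h).$$

Let $h,h'\in\mathcal H$ satisfy $h\le h'$ or $h'\le h$, and put $h_t=(1-t)h+th'$. Termwise differentiation gives
$$\frac d{dt}Z_w(h_t)=\int(h'-h)(y)\,e^{wn(y)}Z_w(h_tb_y)\,m(dy).$$
Therefore
$$\begin{aligned}\log\frac{Z_0(h')}{Z_0(h)}&=\int_0^1\!\!\int(h'-h)(y)\,Y(h_t,y)\,m(dy)\,dt,\\ \Phi_w(h')-\Phi_w(h)&=\int_0^1\!\!\int(h'-h)(y)\,Y(h_t,y)\,\big(e^{\zeta_w(h_t,y)}-1\big)\,m(dy)\,dt.\end{aligned}\tag{5}$$
The branches agree because both sides of the second line are continuous in $w$ and vanish at $0$.

**Lemma 4.** *Let $\Gamma$ be a function on states with $\epsilon n\le\Gamma\le2n$ for some $\epsilon>0$, and put $\delta(w)=\sup_\omega|\zeta_w(\omega)|/\Gamma(\omega)$. Let $0<\delta_0\le a/2$ and $K\ge1$. Suppose that for $|w|<\min(r_0,\delta_0)$,*
$$\delta(w)\le\delta_0\ \Longrightarrow\ \delta(w)\le K|w|.$$
*Then $r_0\ge\delta_0/K$.*

*Proof.* Suppose $r_0<\delta_0/K$. The real parts of the $\Phi_w(h)$ are uniformly bounded above. By the Borel–Carathéodory inequality, these functions are locally bounded on $|w|<r_0$, uniformly in $h$, and hence locally equicontinuous.

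So $\delta$ is finite and continuous, with $\delta(0)=0$. By hypothesis it never equals $\delta_0$. Thus $\delta<\delta_0$, and $|\zeta_w|\le an$ on the whole disc.

Applying (5) between $0$ and $h$ now bounds $|\Phi_w(h)|$ uniformly in $h$ and $|w|<r_0$. So $|\Psi_w(h)|$ is uniformly bounded away from zero there. The $\Psi_w(h)$ are equicontinuous on $|w|\le3a/4$, so they have no zeros in a slightly larger disc. This contradicts the definition of $r_0$. ∎

In each application we fix $\lambda>0$, and $Z_\Lambda(\lambda e^w)=Z_w(h)$ for some $h\in\mathcal H$. The constants $\delta_0$ and $K$ will not depend on $\Lambda$. The lemma then shows that $\lambda$ is regular.

## 3. Proof of Theorem 1

### 3.1 A repulsive gas of clusters

Given $x=(x_1,\dots,x_n)$, join each pair $i,j$ independently with probability $1-e^{-\phi_-(x_i-x_j)}$. Let $p(x)$ be the probability that the resulting graph is connected. Sum over the partition $\pi$ into components and use $\phi+\phi_-=\phi_+$. This gives
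$$e^{-U(x)}=\sum_\pi\ \prod_{I\in\pi}e^{-U(x_I)}p(x_I)\prod_{\substack{i<j\text{ in different}\\ \text{blocks}}}e^{-\phi_+(x_i-x_j)}.\tag{6}$$

Take $X=\bigsqcup_{n\ge1}\Lambda^n$, with size $n$ on $\Lambda^n$, and
$$m(dx)=\frac{\lambda^n}{n!}e^{-U(x)}p(x)\,dx,\qquad b(x,y)=\prod_{i,j}e^{-\phi_+(x_i-y_j)}\in[0,1].$$
Let $\mathcal H$ consist of all measurable $h:X\to[0,1]$. By (6) and the usual counting of set partitions, $Z_\Lambda(\lambda e^w)=Z_w(1)$.

Put
$$c_n=\frac{\lambda^n}{n!}\int_{(\mathbb R^d)^{n-1}}(e^{-U}p)(0,x_2,\dots,x_n)\,dx,\qquad \chi=\sum_{n\ge1}n^2c_n.$$
Then $m(\Lambda^n)\le|\Lambda|c_n$. Also $1-b(x,y)\le\sum_{i,j}(1-e^{-\phi_+(x_i-y_j)})$. By translation invariance, every $\gamma:\mathbb N\to[0,\infty)$ satisfies
$$\int(1-b(x,y))\,\gamma(n(y))\,m(dy)\le n(x)\,P\sum_{j\ge1}j\gamma(j)c_j.\tag{7}$$

**Proposition 5.** *If $P\chi<e$, and $M:=P\sum_nn^3e^{an}c_n<\infty$ for some $a>0$, then $\lambda$ is regular.*

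*Proof.* For a state $\omega=(h,x)$ put $S(\omega)=-\log Y(\omega)\ge0$ and $h_t=h\,(1-t(1-b_x))$. Let $\nu_\omega$ be the measure
$$(1-b(x,y))\,h(y)\,e^{-S(h_t,y)}\,m(dy)\,dt$$
on the states $(h_t,y)$, $0<t<1$. By (5), $\nu_\omega$ has total mass $S(\omega)$, and
$$\zeta_w(\omega)=wn(\omega)-\int(e^{\zeta_w}-1)\,d\nu_\omega.\tag{8}$$

From (7) and $Se^{-S}\le1/e$ we obtain
$$S(\omega)\le e\,n(\omega),\qquad\int nS\,d\nu_\omega\le\frac{P\chi}e\,n(\omega),\qquad\int n^2e^{an}d\nu_\omega\le Mn(\omega).$$

Choose $\epsilon\in(0,1/3)$ with $q:=\sqrt{P\chi/e}+\epsilon\sqrt M<1$, and set
$$\Gamma=\sqrt{nS}+\epsilon n.$$
Then $\epsilon n\le\Gamma\le2n$. Applying Cauchy–Schwarz to each summand,
$$\int\Gamma\,d\nu_\omega\le q\sqrt{n(\omega)S(\omega)}\le q\,\Gamma(\omega).$$

If $\delta=\delta(w)\le a/2$, then
$$|e^{\zeta_w}-1|\le|\zeta_w|+|\zeta_w|^2e^{|\zeta_w|}\le\delta\Gamma+4\delta^2n^2e^{an}.$$
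Insert this in (8) and divide by $\Gamma(\omega)$. The result is
$$\delta\le|w|/\epsilon+q\delta+4M\delta^2/\epsilon.$$
So Lemma 4 applies with $\delta_0=\min\{a/2,\ \epsilon(1-q)/(8M)\}$ and $K=2/(\epsilon(1-q))$. ∎

### 3.2 The cluster weights

We claim that
$$c_n\le \frac{n^{n-2}}{n!}\,y^n\alpha^{n-1}\quad\text{for both }(y,\alpha)=(\lambda e^B,\hat A)\text{ and }(y,\alpha)=(\lambda,\bar A).\tag{9}$$
The first case follows from $e^{-U}\le e^{Bn}$, the union bound for $p$ over spanning trees, and Cayley's formula.

For the second case we adapt Basuev's tree estimate [3]. Give each pair $ij$ an independent exponential time of rate $\phi_-(x_i-x_j)$. Our random graph consists of the pairs with time at most $1$.

For a spanning tree $T$ with edge times $(t_e)$, let $t^T_{ij}$ be the largest time on its path from $i$ to $j$. Almost surely, $T$ is the minimal spanning tree exactly when every other pair $ij$ has time greater than $t_{ij}^T$. Hence
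$$p(x)=\sum_T\prod_{ij\in T}\phi_-(x_i-x_j)\int_{[0,1]^T}\exp\Big(-\sum_{i<j}t^T_{ij}\,\phi_-(x_i-x_j)\Big)dt.$$

Assume $U(x)<\infty$, and let $\pi_u$ be the partition into components of the forest $\{e\in T:t_e\le u\}$. Since $\phi+t\phi_-\ge(1-t)\phi$,
$$U(x)+\sum_{i<j}t_{ij}^T\phi_-(x_i-x_j)\ \ge\ \int_0^1\sum_{I\in\pi_u}U(x_I)\,du\ \ge\ -\bar B\sum_{e\in T}(1-t_e).$$
The last step uses that $\sum_{I\in\pi_u}(|I|-1)$ is the number of edges of the forest. Integrating over times and positions gives a factor $\bar A$ for each edge. This proves (9).

Now suppose $y<\Theta(\alpha)$. If $\alpha=0$, then $c_n=0$ for $n\geq 2$ and $\chi\le y<e/P$. If $\alpha>0$, then $y\alpha<\tau e^{-\tau}<1/e$, where $\tau=\tau(\alpha)$. So $c_n$ decays exponentially, and the standard identity for the tree function gives
$$\chi<\frac1\alpha\sum_{n\ge1}\frac{n^n}{n!}(\tau e^{-\tau})^n=\frac1\alpha\,\frac\tau{1-\tau}=\frac eP.$$
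Proposition 5 now proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Fields for the class (LS)

From now on assume (LS) and put $z=\lambda e^C$. In Section 2 take $X=\Lambda$ with Lebesgue measure, $n\equiv\Gamma\equiv1$, $a=2$ and $b(x,y)=b(x-y)$. Fields are extended by zero outside $\Lambda$.

A finite set $\eta$ is *$h$-feasible* if $U(\eta)<\infty$ and $h>0$ on $\eta$. We write $\eta\pm x$ for adding or removing a point. Define
$$h^*(x)=h(x)\sup_{\eta\ h\text{-feasible}}\ \prod_{y\in\eta}e^{\phi_-(x-y)},\qquad\mathcal H=\{h\geq 0:h^*\le z\}.$$

Local stability, applied to the points of $\eta$ that attract $x$, bounds the product by $e^C$. So $\lambda1_\Lambda\in\mathcal H$. Property (H1) is clear.

Suppose that $h(x)>0$ and $0\le h'\le hb_x$. If $\eta$ is $h'$-feasible, then $\eta+x$ is $h$-feasible. Consequently
$$(h')^*\le e^{-\phi_+(\cdot-x)}\,h^*.\tag{10}$$
This gives (H2).

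Let $\mathbb E_h$ denote expectation in the Gibbs measure with activity function $h$. Then $Y(h,x)=\mathbb E_h\prod_{y\in\eta}b(x-y)\le e^C$. The density $\rho(h,x)=h(x)Y(h,x)$ is at most $h^*(x)\le z$.

### 4.2 The recursion, with repulsion first

Fix a state $\omega=(h,x)$. Define
$$o(y)=\frac{|y-x|}{1+|y-x|}+1_{\{\phi(y-x)<0\}},\qquad h^t(y)=h(y)\big(1-f(y-x)1_{\{o(y)<t\}}\big).$$
The path $h^t$ decreases from $h^0=h$ to $h^1=he^{-\phi_+(\cdot-x)}$, and then increases to $h^2=hb_x$. It stays in $\mathcal H$. It is continuous in $L^1$, because the level sets of $o$ are null.

For $h(y)>0$ define the state $\omega_y=(h^{o(y)},y)$. The integrals below are over such $y$. Apply (5) between consecutive points of a partition of $[0,2]$ containing $1$, and let the mesh tend to zero. Since $Z_w$ is $L^1$-continuous on uniformly bounded fields, we obtain
$$\zeta_w(\omega)=w-\int f(x-y)\,\rho(\omega_y)\,\big(e^{\zeta_w(\omega_y)}-1\big)\,dy,\qquad \frac{Z_0(h^1)}{Z_0(h)}=e^{-S_+}.\tag{11}$$
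Here $S_\pm=\int f_\pm(x-y)\rho(\omega_y)\,dy$, so $S_+\le zP$ and $S_-\le zA$.

It follows that $Y(\omega)=e^{-S_+}\,\mathbb E_{h^1}\prod_{y\in\eta}e^{\phi_-(x-y)}$. Therefore
$$Y(\omega)\ge e^{-zP},\qquad\rho(\omega)\le e^{-S_+}h^*(x).\tag{12}$$

We also have
$$(h^{o(y)})^*(v)\le h^*(v)\times\begin{cases}e^{-\phi_+(v-x)}&\text{if }|v-x|<|y-x|,\\1&\text{otherwise.}\end{cases}\tag{13}$$
If $o(y)<1$, this holds because $h^{o(y)}$ equals $h$ times the displayed factor. If $o(y)\ge1$, it follows from (10).

### 4.3 Contraction

For bounded $G\ge0$ on states, define
$$\mathcal TG(\omega)=\int|f(x-y)|\,\rho(\omega_y)\,G(\omega_y)\,dy.$$
By (12) and $u\le e^{u-1}$, we have $\rho(\omega)(S_++S_-)\le e^{Az-1}h^*(x)$. Cauchy–Schwarz therefore gives
$$\big(\rho\,(\mathcal TG)^2\big)(\omega)\le e^{Az-1}h^*(x)\int|f(x-y)|\,(\rho G^2)(\omega_y)\,dy.$$
Iterate this $k$ times, using (13) and $e^{-\phi_+}\le e^{-\phi}$. We obtain
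$$\sup\rho\,(\mathcal T^kG)^2\le(ze^{Az-1})^k\,V_k\,\sup\rho G^2.$$

The range of activities in Theorem 2 is exactly $ze^{Az-1}\Delta_\phi<1$. In that range the prefactor is less than $1$ for some $k$. Moreover $\mathcal TG\le\|f\|_1(z\sup\rho G^2)^{1/2}$. Hence $\mathcal T^N1\le1/2$ for some $N$ independent of $\Lambda$.

Choose $\delta_0\in(0,1]$ with $(1+\delta_0)^N\le3/2$. If $\delta(w)\le\delta_0$, then (11) gives $|\zeta_w|\le|w|+(1+\delta_0)\mathcal T|\zeta_w|$. Iterating $N$ times,
$$\delta(w)\le|w|\sum_{j<N}(2z\|f\|_1)^j+\tfrac34\delta(w).$$
Lemma 4 proves Theorem 2. ∎

## 5. Proof of Theorem 3(1)

We keep the setting of §4.1 and assume $z<z_*$. Fix a test pair for which the left side of (4) equals $1-c$, with $c\in(0,1]$. By dominated convergence,
$$\epsilon_L:=\int|f(p)|\min(1,|p|/L)\,dp\to0\qquad(L\to\infty).$$

Fix $h\in\mathcal H$. Write $\mathbb E=\mathbb E_h$, $f_{xy}=f(x-y)$, and similarly $b_{xy}$ and $s_{xy}$. For feasible $\eta$ let
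$$r_x(\eta)=h(x)\prod_{y\in\eta}b_{xy}\in[0,z].$$
This is positive exactly when $\eta+x$ is feasible. In that case put $D_xG(\eta)=G(\eta+x)-G(\eta)$. Terms involving infeasible configurations always carry a zero coefficient and are read as zero. Let $\operatorname{Lip}G=\sup_{x,\eta}|D_xG(\eta)|$.

The definition of the Gibbs measure gives the Georgii–Nguyen–Zessin identity
$$\mathbb E\int r_y(\eta)H(y,\eta)\,dy=\mathbb E\sum_{y\in\eta}H(y,\eta-y).\tag{14}$$

### 5.1 Coercivity

For a bounded measurable real function $u_x(\eta)$, put $N(u)=\mathbb E\int r_xu_x^2\,dx$ and
$$Q(u)=N(u)+\mathbb E\iint r_xr_yf_{xy}u_xu_y\,dx\,dy+\mathbb E\iint r_xr_yb_{xy}(D_yu_x)^2\,dx\,dy.$$

**Lemma 6.** $Q(u)\ge cN(u)$.

*Proof.* Let $v_\eta(x)=r_x(\eta)u_x(\eta)$, so that $\mathbb E\|v_\eta\|_2^2\le zN(u)$. We use
$$(D_yu_x)^2\ge-2s_{xy}u_yD_yu_x-s_{xy}^2u_y^2,\qquad r_xb_{xy}D_yu_x=v_{\eta+y}(x)-b_{xy}v_\eta(x).$$
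They show that the last term of $Q(u)$ is at least
$$2\,\mathbb E\langle v_\eta,(bs)*v_\eta\rangle-2\,\mathbb E\int r_yu_y\,(s*v_{\eta+y})(y)\,dy-zN(u)\int bs^2.$$

By (14) and $s=g*\mu$, the middle expectation equals $\mathbb E\langle\xi_\eta,\mu*v_\eta\rangle$, where
$$\xi_\eta=\sum_{y\in\eta}u_y(\eta-y)\,g(\cdot-y).$$
Because of the hard core, these translates of $g$ have disjoint supports. So (14) gives $\mathbb E\|\xi_\eta\|_2^2=\|g\|_2^2N(u)$.

Now use $2\langle\xi,\mu*v\rangle\le\|\xi\|_2^2+\|\mu*v\|_2^2$ and Plancherel's theorem:
$$Q(u)\ge\Big(1-\|g\|_2^2-z\int bs^2\Big)N(u)-\mathbb E\int\big(\hat\mu^2-\hat f-2\widehat{bs}\big)|\hat v_\eta|^2\frac{dk}{(2\pi)^d}\ge cN(u).\qquad∎$$

### 5.2 One particle has bounded influence

**Lemma 7.** *There is $K_0\ge1$, independent of $\Lambda$, such that for every state $(h,x)$ and every bounded measurable complex $G$ on the $h$-feasible configurations,*
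$$\big|\mathbb E_{hb_x}G(\eta+x)-\mathbb E_hG(\eta)\big|\le K_0\operatorname{Lip}G.$$

*Proof.* After multiplying by a scalar and taking real parts, we may assume that $G$ is real and $\operatorname{Lip}G\le1$.

*Step 1: the Poisson equation.* Consider the birth–death generator
$$\mathcal LF(\eta)=\sum_{y\in\eta}\big(F(\eta-y)-F(\eta)\big)+\int r_yD_yF\,dy.$$
By (14),
$$\mathbb E[F_1(-\mathcal LF_2)]=\mathbb E\int r_y\,D_yF_1\,D_yF_2\,dy.\tag{15}$$

The particle number and the jump rates are bounded, because $\Lambda$ is bounded and there is a hard core. So the probability of being at $\emptyset$ at time $1$ is bounded below, uniformly in the initial configuration. By Doeblin's theorem,
$$F=\int_0^\infty(e^{t\mathcal L}G-\mathbb EG)\,dt$$
is bounded and solves $-\mathcal LF=G-\mathbb EG$ pointwise. Its bound may depend on $\Lambda$, and we use only that it is finite.

Put $u_x=D_xF$, and let $\mathcal L^x$ be the generator for the field $hb_x$. Subtracting the Poisson equation at $\eta$ from the one at $\eta+x$ gives
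$$D_xG=u_x-\mathcal L^xu_x+\int r_yf_{xy}u_y\,dy.$$
Multiply by $r_xu_x$ and take expectations. We have $\mathbb E[r_x\,\cdot\,]=\rho(h,x)\mathbb E_{hb_x}[\,\cdot\,]$, so (15) for the field $hb_x$ applies to the second term. With $\sigma(x)=(\mathbb E\,r_xu_x^2)^{1/2}$, we get for every $x$
$$\sigma(x)^2+\mathbb E\!\int r_xr_yb_{xy}(D_yu_x)^2dy+\mathbb E\!\int r_xr_yf_{xy}u_xu_y\,dy=\mathbb E[r_xu_xD_xG].\tag{16}$$

The right side is at most $\sqrt z\,\sigma(x)$, and $|\mathbb E\,r_xr_yu_xu_y|\le z\sigma(x)\sigma(y)$. In particular,
$$\sigma\le\sqrt z+z\,|f|*\sigma.\tag{17}$$

*Step 2: localization.* Let $M_L=\sup_{x_0}\int_{x_0+[-L,L]^d}\sigma^2$, which is finite. Given $x_0$, take a $(1/L)$-Lipschitz function $\psi:\mathbb R^d\to[0,1]$ equal to $1$ on $x_0+[-L,L]^d$ and to $0$ outside $x_0+[-2L,2L]^d$.

Multiply (16) by $\psi(x)^2$, integrate, and symmetrize the third term:
$$Q(\psi u)=\mathbb E\int\psi(x)^2r_xu_xD_xG\,dx-\frac12\mathbb E\iint r_xr_yf_{xy}u_xu_y\,(\psi(x)-\psi(y))^2dx\,dy.$$
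The support of $\psi$ is covered by $2^d$ cubes of side $2L$. So the first term is at most $2^d(z(2L)^dM_L)^{1/2}$. The second has modulus at most
$$\frac z2\int|f(p)|\int\sigma(x)^2(\psi(x)-\psi(x+p))^2\,dx\,dp\le2^dz\,\epsilon_LM_L.$$

Apply Lemma 6 to $\psi u$ and take the supremum over $x_0$:
$$cM_L\le2^d(z(2L)^dM_L)^{1/2}+2^dz\,\epsilon_LM_L.$$
Fix $L$ with $2^dz\epsilon_L\le c/2$. Then $M_L\le4^{d+1}z(2L)^d/c^2$.

Splitting the convolution in (17) at $|p|=L$ gives
$$\sup\sigma\le\sqrt z+z\|f\|_2M_L^{1/2}+z\epsilon_L\sup\sigma.$$
Since $z\epsilon_L\le1/2$, we conclude that $\sup\sigma\le K_1$, with $K_1$ independent of $\Lambda$, $h$ and $G$.

*Step 3: conclusion.* Replacing $G(\eta+x)$ by $G(\eta)$ costs at most $1$. Put $\Pi(\eta)=\prod_{y\in\eta}b_{xy}\le e^C$. Then $D_y\Pi=-f_{xy}\Pi$, and $\mathbb E\Pi\ge e^{-zP}$ by (12). By (15),
$$|\mathbb E_{hb_x}G-\mathbb EG|=\frac{|\mathbb E[\Pi\,(-\mathcal LF)]|}{\mathbb E\Pi}\le e^{zP+C}\int|f_{xy}|\,\mathbb E[r_y|u_y|]\,dy\le e^{zP+C}\|f\|_1\sqrt z\,K_1.\qquad∎$$

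### 5.3 Complex activities

Choose a new $L$ with $8K_0e^Cz\epsilon_L\le1/2$. Suppose that $|w|<\min(r_0,\delta_0)$ and $\delta=\delta(w)\le\delta_0$, where $\delta_0\le1/2$ is chosen below. Applying (5) twice, through $\min(h,h')$, gives
$$|\Phi_w(h)-\Phi_w(h')|\le2e^C\delta\,\|h-h'\|_1\qquad(h,h'\in\mathcal H).\tag{18}$$

Fix a state $(h,x)$, and let $O_\ell$ be the open ball of radius $\ell\in(0,L)$ about $x$. For $h$-feasible $\eta$ define
$$h_{\ell,\eta}=h\,1_{O_\ell^c}\prod_{y\in\eta\cap O_\ell}b_y\in\mathcal H,\qquad G_\ell(\eta)=\exp\big(w|\eta\cap O_\ell|+\Phi_w(h_{\ell,\eta})-\Phi_w(h)\big).$$
Given the configuration in $O_\ell$, the rest is Gibbs with field $h_{\ell,\eta}$. Since $\Psi_w(h)=\mathbb E_he^{w|\eta|}$, conditioning gives
$$\mathbb E_hG_\ell=1,\qquad\mathbb E_{hb_x}G_\ell(\eta+x)=e^{\zeta_w(h,x)}.\tag{19}$$

The hard core gives $|\eta\cap O_\ell|\le n_L$ for a constant $n_L$. Hence $\|h_{\ell,\eta}-h\|_1\le z(2L)^d+zn_L\|f\|_1$. By (18), we can choose $\delta_0$ independently of $\Lambda$ so that the exponent in $G_\ell$ always has modulus at most $1/2$. Using (18) again,
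$$|D_yG_\ell|\le2\cdot1_{\{y\in O_\ell\}}\Big(|w|+2e^Cz\,\delta\int_{O_\ell^c}|f(y-y')|\,dy'\Big).$$

Now average over the radius: put $G=L^{-1}\int_0^LG_\ell\,d\ell$. The radii with $y\in O_\ell$ and $y'\notin O_\ell$ form a set of measure at most $\min(L,|y-y'|)$. Therefore
$$\operatorname{Lip}G\le2|w|+4e^Cz\,\epsilon_L\delta.$$

The identities (19) also hold for $G$. We have $|\zeta|\le2|e^\zeta-1|$ for $|\zeta|\le1/2$, so Lemma 7 gives
$$|\zeta_w(h,x)|\le2K_0\operatorname{Lip}G\le4K_0|w|+\delta/2.$$
Thus $\delta\le8K_0|w|$, and Lemma 4 proves Theorem 3(1). ∎

## 6. Passing the spectral threshold

### 6.1 Proof of Theorem 3(2)

First, $\kappa>0$. Otherwise $\hat f\ge0$, and since $f$ is bounded, $\hat f$ is integrable. Because $f=1$ near $0$, Fourier inversion gives $\int\hat f(k)(1-\cos k\cdot x)\,dk=0$ for all small $x$. This forces $\hat f=0$, which is impossible.

So $\mathcal K=\{k:-\hat f(k)=\kappa\}$ is nonempty, compact and symmetric.

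We need an approximation fact. Let $O$ be a nonempty symmetric open set, and let $\beta$ be bounded, real, even and nowhere zero on $O$. Then the functions $\widehat{\beta u}$, with $u\in C_c(O)$ real and even, are dense among the real even continuous functions on $\mathcal K$. Indeed, suppose an even real measure $\nu$ on $\mathcal K$ annihilates them. Then $\beta\hat\nu=0$ a.e. on $O$. As $\hat\nu$ is real-analytic, $\nu=0$, and the Hahn–Banach theorem gives density.

We now make four choices.

1. By this fact with $\beta=b$ and $O=\{|x|>R\}$, choose $u_1$ with $\widehat{bu_1}\ge2$ on $\mathcal K$.
2. Let $g_0$ be the uniform probability density on a centred ball of radius less than $R/2$. Take the ball so small that $s_0=g_0*u_1$ satisfies $\widehat{bs_0}\ge1$ on $\mathcal K$.
3. Choose $c_0>0$ with $\kappa c_0^2\|g_0\|_2^2\le1/2$.
4. By the same fact with $\beta=1$ and $O=\{|x|<R/2\}$, choose $u_2$ so that $u=u_1/c_0+u_2$ satisfies $\hat u^2\le1/2$ on $\mathcal K$.

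Take $g=\sqrt\epsilon\,c_0g_0$ and $\mu=\sqrt\epsilon\,u\,dx$. The function $g_0*u_2$ is supported inside the core, so $s=\epsilon s_0$ wherever $b\ne0$. Hence
$$\hat\mu^2-\hat f-2\widehat{bs}=-\hat f+\epsilon\big(\hat u^2-2\widehat{bs_0}\big).$$

The bracket is bounded, and it is at most $-1$ on an open neighbourhood of $\mathcal K$. Outside that neighbourhood, $\sup(-\hat f)<\kappa$. For small $\epsilon$ the whole expression is therefore at most $\kappa-\epsilon$.

At $z=1/\kappa$, the left side of (4) is at most $1-\epsilon/(2\kappa)+O(\epsilon^2)<1$. So (4) also holds for some $z>1/\kappa$. ∎

### 6.2 Proof of Theorem 3(3)

By scaling take $R=1$, so that $P=4\pi/3$. Let $\upsilon$ be the uniform probability measure on the sphere of radius $5/4$. We use the following pair, which has not been optimized:
$$g=0.3\cdot1_{\{|x|<1/2\}},\qquad\mu=\tfrac{37}{16}\upsilon-\tfrac14\delta_{\mathbf 0},$$
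where $\delta_{\mathbf 0}$ is the unit mass at the origin.

Put $q(r)=(r-\frac34)(\frac74-r)$. For $r=|x|\in[1,\frac74]$, the ball of radius $\frac12$ about $x$ has $\upsilon$-measure $q(r)/(5r)$. So $bs=0.13875\,q(r)/r$ on this shell, and $bs=0$ elsewhere. Thus
$$\|g\|_2^2=0.015\pi<0.04713,\qquad\int bs^2=4\pi(0.13875)^2\tfrac{153}{5120}<0.00723.$$

Writing $k$ for $|k|$, we must bound $E=\hat\mu^2-\hat f-2\widehat{bs}$, where
$$\hat\mu=\frac{1.85\sin(5k/4)}k-\frac14,\qquad\hat f=4\pi\,\frac{\sin k-k\cos k}{k^3},$$
$$2\widehat{bs}=1.11\pi\left[\frac{3\cos k}{16k^2}-\frac{\sin(7k/4)+\frac12\sin k}{k^3}+\frac{2(\cos k-\cos(7k/4))}{k^4}\right].$$
For $k\ge11$, bounding every sine and cosine by $1$ in modulus gives $E<0.3$.

For $k\le11$ we interpolate. The function $j(x)=\sin x/x$ satisfies $|j''|\le1/3$ and $|j''(x)|\le x^{-1}(1+4x^{-4})^{1/2}$. Hence $|j''(x)|\le\min(1/3,\,1.03/x)$. Apply this to
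$$\hat\mu=\tfrac{37}{16}j(5k/4)-\tfrac14,\qquad \hat f=4\pi\int_0^1r^2j(kr)\,dr,\qquad2\widehat{bs}=1.11\pi\int_1^{7/4}rq(r)j(kr)\,dr,$$
and use $\int_1^{7/4}r^2q<1/4$. We find
$$|\hat\mu|\le\min(2.07,\ 0.25+1.85/k),\qquad|\hat\mu''|\le\min(1.21,\ 2.98/k),$$
$$|\hat f''|+|(2\widehat{bs})''|\le\min(1.35,\ 4.14/k).$$

Therefore $E''(k)\ge-M(k)$, where $M(k)=\min(7,\ 6/k+12/k^2)$. On any interval $[k_1,k_2]$ it follows that
$$E\le\max\{E(k_1),E(k_2)\}+M(k_1)(k_2-k_1)^2/8.\tag{20}$$

Direct evaluation gives the following upper bounds.

| $k$ | 0 | 1 | 2 | 3 | 3.5 | 4 | 4.25 | 4.5 |
|---|---|---|---|---|---|---|---|---|
| $E\le$ | −0.57 | −1.98 | −2.75 | −0.98 | −0.18 | 0.197 | 0.264 | 0.286 |

| $k$ | 4.75 | 5 | 5.25 | 5.45 | 5.6 | 5.7 | 5.8 | 5.9 |
|---|---|---|---|---|---|---|---|---|
| $E\le$ | 0.290 | 0.293 | 0.302 | 0.310 | 0.3153 | 0.3174 | 0.3177 | 0.316 |

| $k$ | 6 | 6.2 | 6.5 | 7 | 8 | 9 | 10 | 11 |
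|---|---|---|---|---|---|---|---|---|
| $E\le$ | 0.312 | 0.296 | 0.254 | 0.168 | 0.101 | 0.062 | −0.02 | 0.02 |

Applying (20) between consecutive nodes gives $\sup E<0.3198$. At $z=2.9126>12.2/P$, the left side of (4) is less than
$$0.04713+2.9126\,(0.00723+0.3198)<0.9997.$$
This proves Theorem 3(3). ∎
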